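\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\co{\colon\thinspace}
\def\ep{\epsilon}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cN{\mathcal{N}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\supp}{supp}

\title{Local rigidity and non-invertible limits of contactomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
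We show that a $C^0$-limit of contact embeddings of $(2n+1)$-manifolds sends a coisotropic submanifold $C$ of dimension greater than $n$ to a coisotropic submanifold, provided that the limit is injective on $C$ and that the image of $C$ is a $C^1$ submanifold. The limit need not be a homeomorphism, even locally, and nothing is assumed about conformal factors. For Legendrian $C$ the same holds if the fibers of the limit have zero $(n+1)$-dimensional measure, and when $n=1$ it holds for every uniform limit of contactomorphisms. The remaining case fails: for $n\geq 2$, a closed loose Legendrian can be carried onto any smoothly isotopic submanifold by a uniform limit of contactomorphisms.
\end{abstract}
\maketitle

\section{Introduction}

The Eliashberg--Gromov theorem and its contact counterpart \cite{MSp} suggest that a good deal of symplectic and contact geometry should survive passage to $C^0$-limits. A basic test case is provided by coisotropic submanifolds. Humili\`ere, Leclercq and Seyfaddini \cite{HLS} proved that a smooth image of a coisotropic submanifold under a symplectic homeomorphism is coisotropic. Following work of Rosen and Zhang \cite{RZ}, Usher \cite[Theorem 1.2]{U} proved the same for a \textbf{contact homeomorphism}, that is, a homeomorphism which is a $C^0$-limit of contactomorphisms, assuming positive local lower bounds on the conformal factors of the approximating maps.

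In this paper $(Y,\xi)$ and $(Y',\xi')$ are contact manifolds of dimension $2n+1\geq 3$, not necessarily compact or coorientable. Submanifolds are embedded and have no boundary, but need not be closed subsets. As in \cite{Huang}, \cite{U}, a submanifold $C$ is \textbf{coisotropic at $p$} if $T_pC\cap\xi_p$ is a coisotropic subspace of $\xi_p$, and is \textbf{coisotropic} if this holds at every point. Then $\dim C\geq n$, with equality exactly when $C$ is Legendrian.

Usher's hypothesis on conformal factors has since been removed in several settings. Dimitroglou Rizell and Sullivan did so for Legendrian knots \cite{DS1}, and then, building on an idea of Stoki\'c \cite{St1}, for properly embedded Legendrians of any dimension when the approximating maps have a common compact support \cite{DS2}. Asano, Ike, Kuo and Li \cite{AIKL} treated all coisotropic submanifolds of cosphere bundles using sheaves.

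These theorems assume that the limit is a homeomorphism. That is a substantial restriction: contactomorphisms can contract, and their uniform limits can collapse open sets. Without it there are partial results for Legendrians, under a lower bound on Reeb chords \cite{N1}, under the assumption that the image of a standard neighborhood is still a neighborhood of the image \cite{DS2}, and for certain Hausdorff limits in cosphere bundles \cite[Appendix]{AIKL}. Usher \cite[Section 1]{U} notes that non-Legendrian embeddings can be approximated by Legendrian ones, and leaves open whether such approximations can be induced by a uniformly convergent sequence of contactomorphisms. We study the following form of this problem.

\begin{question}\label{mainq}
Let $\psi$ be a uniform limit of contactomorphisms, not assumed invertible. Suppose that $\psi$ maps a coisotropic submanifold $C$ injectively onto a submanifold. Is $\psi(C)$ coisotropic?
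\end{question}

We will see that the answer is yes if $\dim C>n$ or $n=1$, and is no in general if $\dim C=n\geq 2$. So in this respect Legendrians are less rigid than all other coisotropic submanifolds.

Most of the positive results are local. Call a continuous map $\psi\co Y\to Y'$ a \textbf{contact limit} if every point has a neighborhood on which $\psi$ is a uniform limit of contact embeddings. Say that $\psi$ has a \textbf{thin fiber at $p$} if $\psi^{-1}(\psi(p))$ meets some neighborhood of $p$ in a set of $(n+1)$-dimensional Hausdorff measure zero. (Uniform convergence and Hausdorff measure refer to auxiliary Riemannian metrics.)

\begin{theorem}\label{main}
Let $\psi\co Y\to Y'$ be a contact limit. Let $C\subset Y$ be a coisotropic submanifold such that $\psi|_C$ is locally injective and $\psi(C)$ is a $C^1$ submanifold. Then $\psi(C)$ is coisotropic in each of the following cases:
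\begin{itemize}
\item[(i)] $\dim C>n$;
\item[(ii)] $\dim C=n$, and $\psi$ has thin fibers at a dense set of points of $C$;
\item[(iii)] $\dim C=n=1$, and $\psi$ is a uniform limit of contactomorphisms $Y\to Y'$.
\end{itemize}
\end{theorem}

The fibers of a homeomorphism are thin, so (i) and (ii) contain \cite[Theorem 1.2]{U} and the extensions to contact homeomorphisms recalled above.\footnote{Like the main theorem of \cite{AIKL}, Theorem \ref{main} is incompatible with the example announced in the preprint \cite{St2}.} In general the map $\psi$ in (i) need not be injective on any neighborhood in $Y$ of any point of $C$. In fact the approximating maps do not even have to converge away from $C$ (Remark \ref{along}). There is also a version with no regularity assumption on the image (Theorem \ref{pointwise}). It yields the following extension of the contact Eliashberg--Gromov theorem to maps with degenerate derivative.

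\begin{cor}\label{rank}
If a contact limit $\psi$ is of class $C^1$, then $d\psi_p(\xi_p)\subset\xi'_{\psi(p)}$ at every point $p$ where $d\psi_p$ has rank greater than $n$.
\end{cor}

Our second theorem shows that these statements are sharp. It concerns Legendrians that are loose in the sense of Murphy \cite{Mur}.

\begin{theorem}\label{flex}
Let $n\geq 2$, let $\Lambda$ be a closed connected loose Legendrian submanifold of a coorientable contact manifold $Y$, and let $g\co\Lambda\to Y$ be any smooth embedding that is smoothly isotopic to the inclusion. Then there are contactomorphisms of $Y$, supported in a common compact set, that converge uniformly to a map $\psi$ with $\psi|_\Lambda=g$. Moreover one can arrange that $\psi=g\circ\pi$ on a tubular neighborhood of $\Lambda$, where $\pi$ is the projection to $\Lambda$.
\end{theorem}

Every Darboux ball of dimension at least five contains a loose Legendrian sphere, and a generic perturbation of it is not Legendrian. So Question \ref{mainq} has a negative answer for Legendrians in every contact manifold of dimension at least five. Near $\Lambda$ the map $\psi$ is smooth of rank $n$ and its fibers are $(n+1)$-discs. Hence neither the exponent $n+1$ in the definition of a thin fiber nor the rank bound in Corollary \ref{rank} can be improved. It was observed in \cite[Section 1]{DS1} that loose Legendrians can be squeezed onto non-Legendrians. The new point in Theorem \ref{flex} is the uniform convergence of the ambient maps.

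\begin{remark}
Theorems \ref{main} and \ref{flex} settle Question \ref{mainq} for every pair $(n,\dim C)$, but they do not classify the individual Legendrians for which the answer is negative. Some hypothesis on $\Lambda$ is needed in Theorem \ref{flex} (Remark \ref{gfrigid}). We do not know whether looseness is necessary.
\end{remark}

\subsection{Outline of the paper}
We detect coisotropy by Usher's notion of local rigidity, which is recalled in Section \ref{rigsect} and shown there to imply an infinitesimal condition on arbitrary locally closed sets. In \cite{U} local rigidity is transported from $C$ to $\psi(C)$ by conjugating contact isotopies, which requires both an inverse for $\psi$ and control of conformal factors. We instead prove local rigidity directly in the target.

The tool for this is Theorem \ref{bordism} in Section \ref{gfsect}. It says that if a Legendrian with a generating function is moved by an isotopy of energy $\ep$, then its fundamental class can be pushed, within distance $O(\sqrt{\ep})$ of the old Legendrian, to within distance $O(\sqrt\ep)$ of the new one. The constants do not depend on how complicated the Legendrian is, so the statement is useful for $C^0$-limits.

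Section \ref{coisosect} proves cases (i) and (ii) of Theorem \ref{main} by applying this to a small Legendrian sphere made of two parallel discs. What is needed is that $\psi$ keep the center of one disc off the image of the other. When $\dim C>n$ both discs fit inside $C$, so injectivity on $C$ is enough. This is the reason that Legendrians behave differently.

Section \ref{threesect} proves case (iii) using Haken finiteness and Bennequin's inequality. Section \ref{exsect} proves Theorem \ref{flex} by applying Murphy's $h$-principle at smaller and smaller scales.

\section{Local rigidity and involutivity}\label{rigsect}

On $\R^{2n+1}$ we use the contact form $\alpha=dz-y\cdot dx$. The contact vector field of a function $H$ is
\begin{equation}\label{ham}
X_H=-H_y\cdot\partial_x+(H_x+H_zy)\cdot\partial_y+(H-y\cdot H_y)\partial_z,
\end{equation}
and it satisfies $dH(X_H)=H_zH$. For a compactly supported time-dependent $H$ we write $\phi_H^t$ for the flow and $\|H\|=\int_0^1\max|H_t|\,dt$. The open $\delta$-neighborhood of a set $A$ is denoted by $\cN_\delta(A)$.

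\begin{dfn}[{\cite[Section 2]{U}}]
Let $N$ be a locally closed subset of a contact manifold. Let $W$ be a precompact open set such that $N\cap W$ is closed in $W$, with a contact form chosen near $\bar W$. For open $U$ with $\bar U\subset W$, put
\[ e^W(U,N)=\inf\left\{\|H\|\ \middle|\ H\in C_c^\infty([0,1]\times W),\ \phi_H^1(\bar U)\cap N=\varnothing\right\}. \]
A point $q\in N$ is \textbf{locally rigid with respect to $N$} if it has such a neighborhood $W$ with $e^W(U,N)>0$ for all open $U\ni q$ with $\bar U\subset W$.
\end{dfn}

The condition is independent of the contact form, and it persists when $W$ is shrunk. So it can be checked in a Darboux chart. It also persists when $N$ is replaced by a larger locally closed set.

Working in a chart around $q\in N$, let $T_q^+N$ be the set of all limits of sequences $(q_i-q_i')/t_i$, where $q_i,q'_i\in N$ tend to $q$ and $t_i\to0^+$. Let $T_q^-N$ be the set of such limits with $q_i'=q$. For a covector $\vartheta$ at $q$, let $v_\vartheta\in\xi_q$ be the vector with $d\alpha(v_\vartheta,\cdot)=-\vartheta$ on $\xi_q$. The next definition is the contact version of \cite[Definition 6.5.1]{KS}.

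\begin{dfn}
The set $N$ is \textbf{involutive at $q$} if $v_\vartheta\in T_q^-N$ for every $\vartheta$ that vanishes on $T_q^+N$.
\end{dfn}

If $N$ is a $C^1$ submanifold then $T_q^\pm N=T_qN$, and the vectors $v_\vartheta$ with $\vartheta$ conormal to $N$ make up the $d\alpha$-orthogonal complement of $T_qN\cap\xi_q$ in $\xi_q$. So in this case $N$ is involutive at $q$ if and only if it is coisotropic at $q$. The condition reads $\vartheta'(v_\vartheta)=0$ for all conormal covectors $\vartheta,\vartheta'$, so \emph{the points at which a $C^1$ submanifold is coisotropic form a relatively closed set}.

The following extends \cite[Proposition 4.11]{U} from submanifolds to arbitrary sets. A symplectic analogue is due to Guillermou and Viterbo \cite{GV}.

\begin{prop}\label{invol}
If $q$ is locally rigid with respect to $N$, then $N$ is involutive at $q$.
\end{prop}

\begin{proof}
Work in a Darboux chart with $q=0$. Suppose that $\vartheta$ vanishes on $T_0^+N$ but $v=v_\vartheta\notin T_0^-N$. Then there is $a>0$ such that the closed ball $\bar B(tv,2at)$ misses $N$ for all small $t>0$. For every sufficiently small ball $W$ about $0$ we will find $U\ni 0$ with $e^W(U,N)=0$.

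Let $\mu>0$. Since $\vartheta$ vanishes on $T_0^+N$, the restriction of the linear function $\vartheta$ to $N\cap W$ is $\mu$-Lipschitz once $W$ is small. Extend this restriction to a $\mu$-Lipschitz function $\ell$ on $\R^{2n+1}$, and mollify to get smooth $\mu$-Lipschitz functions $\ell_k$ converging uniformly to $\ell$. The functions $H_k=\vartheta-\ell_k$ tend to zero uniformly on $N\cap W$ and satisfy $|dH_k-\vartheta|\leq\mu$. By (\ref{ham}), if $\mu$ and then $W$ are small enough, we have $|X_{H_k}-v|\leq a$ on $W$ for all large $k$.

Let $G_k=\chi H_k$, where $\chi$ is a fixed cutoff function supported in $W$ and equal to $1$ near $0$. Fix a small $t>0$, independent of $k$, and let $U=B(0,at)$. For large $k$ we have $\phi_{G_k}^t(\bar U)\subset\bar B(tv,2at)$, so $\phi_{G_k}^{-t}(N)$ misses $\bar U$.

There is a bound $M$ for $|\partial_zG_k|$ that is independent of $k$. Since $dG_k(X_{G_k})=(\partial_zG_k)G_k$, on $\bigcup_{0\leq s\leq t}\phi_{G_k}^{-s}(N)$ we have
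\[ |G_k|<\ep_k:=\tfrac1k+e^{Mt}\sup_N|G_k|, \]
and $\ep_k\to0$. Choose a smooth function $\beta_k\co\R\to[-2\ep_k,2\ep_k]$ equal to the identity on $[-\ep_k,\ep_k]$. The flows of $\beta_k\circ G_k$ and $G_k$ agree on $N$ for times in $[-t,0]$. So the time-$t$ map of $\beta_k\circ G_k$ also disjoins $\bar U$ from $N$, and $e^W(U,N)\leq2t\ep_k\to0$.
\end{proof}

\section{Generating functions and local rigidity for limits of Legendrians}\label{gfsect}

Let $F\co\R^n\times\R^k\to\R$ be smooth, with variables $(x,\eta)$, and put $j_F(x,\eta)=(x,F_x,F)\in\R^{2n+1}$. Recall that $F$ is a \textbf{generating function} for a Legendrian $S$ if $0$ is a regular value of $F_\eta$ and $j_F$ maps $\{F_\eta=0\}$ diffeomorphically to $S$. It is \textbf{linear at infinity} if it equals a nonzero linear function of $\eta$ outside a compact set.

\begin{dfn}
A closed Legendrian submanifold of $\R^{2n+1}$ is \textbf{admissible} if it is Legendrian isotopic to one that has a generating function which is linear at infinity.
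\end{dfn}

\begin{ex}\label{saucer}
Let $b\co\R^n\to[-1,1]$ be a smooth radial function with $0$ as a regular value, equal to $1$ for $|x|\leq\frac12$, positive for $|x|<1$, and negative for $|x|>1$. The function $f(x,\eta)=\frac12+\frac14(\eta^3-3b(x)\eta)$ generates the standard Legendrian sphere
\[ S_1=\left\{\left(x,-\tfrac34\eta\,db(x),\tfrac12(1-\eta^3)\right)\ \middle|\ \eta^2=b(x)\right\}. \]
Since $f_\eta>0$ outside the compact set $\{\eta^2\leq b(x)\}$, we can modify $f$ away from that set, keeping $f_\eta>0$, so that it equals $\eta$ at infinity. Thus $S_1$ is admissible.

For a smooth positive function $u$ on the closed unit disc, the map $T_u(x,y,z)=(x,uy+z\,du,uz)$ satisfies $T_u^*\alpha=u\alpha$. Put $S_u=T_u(S_1)$. Interpolating linearly between $1$ and $u$ shows that $S_u$ is admissible. It lies over the unit disc, and on it $|y|+|z|$ is bounded by a constant times $\|u\|_{C^1}$. Over $\{|x|\leq\frac12\}$ it consists of the zero section and the $1$-jet graph $j^1u$.
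\end{ex}

\begin{lemma}\label{emb}
Let $B\subset\R^{2n+1}$ be an open ball centered at the origin and $\phi\co B\to\R^{2n+1}$ a contact embedding. If $S\subset B$ is admissible then so is $\phi(S)$.
\end{lemma}

\begin{proof}
After composing with a contactomorphism isotopic to the identity, assume that $\phi(0)=0$. Let $\delta_t(x,y,z)=(tx,ty,t^2z)$. The differential at $0$ of the last component of $\phi$ is a multiple of $dz$. So by Taylor's theorem the family of contact embeddings $\phi_t=\delta_t^{-1}\phi\,\delta_t$, $0<t\leq1$, extends smoothly to $t=0$, with $\phi_0(x,y,z)=(L(x,y),cz+Q(x,y))$. Here $L$ is a linear map multiplying the symplectic form by $c\neq0$, and $Q$ is the unique quadratic form for which $\phi_0$ is contact. The maps $L$ with $c>0$ form a connected group. Hence $\phi(S)$ is Legendrian isotopic either to $S$ or to its image under $(x,y,z)\mapsto(x,-y,-z)$. This reflection preserves admissibility, as one sees by changing the sign of the generating function.
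\end{proof}

The main technical result of the paper is the following. Bordisms are unoriented, and the empty manifold is allowed.

\begin{theorem}\label{bordism}
Let $S\subset\{|y|\leq R\}$ be an admissible Legendrian. Let $H$ be a compactly supported Hamiltonian on $\R^{2n+1}$ with $\|H\|<\ep\leq\frac12$, and put $\delta=(3R+18)\sqrt\ep$. Then the inclusion $S\to\cN_\delta(S)$ is bordant, in $\cN_\delta(S)$, to a map whose image lies in $\cN_\delta(\phi_H^1(S))$.
\end{theorem}

We prove this in Section \ref{bordproof}, after deriving the consequence that is used later.

\begin{cor}\label{limit}
Let $S$ be a closed $n$-manifold, $D\subset S$ a closed $n$-disc, and $p\in\inte D$. Let $e_m\co S\to\R^{2n+1}$ be Legendrian embeddings whose images are admissible and lie in a fixed bounded set. Suppose that $e_m|_D$ converges uniformly to an injective map $e$, and that some neighborhood of $q=e(p)$ misses $e_m(S\setminus D)$ for all large $m$. Then $q$ is locally rigid with respect to $e(D)$.
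\end{cor}

\begin{proof}
Let $W$ be an open ball about $q$ that misses $e_m(S\setminus D)$ for large $m$, and let $U\ni q$ be open with $\bar U\subset W$. Choose $r>0$ with $\bar B(q,4r)\subset U$. Identify $D$ with the unit disc in $\R^n$, and choose a closed disc $D'\subset\inte D$ centered at $p$ with $e(D')\subset B(q,r)$. Let $c\co\R^n\to D'/\partial D'=S^n$ collapse the complement of $\inte D'$ to the base point.

By the Tietze theorem, $e^{-1}\co e(D)\to D$ extends to a continuous map $\rho\co\R^{2n+1}\to\R^n$. The compact set $\rho^{-1}(D')\cap\partial B(q,2r)$ misses $e(D)$. Choose $\delta\in(0,r)$ such that every point of this set is at distance greater than $2\delta$ from $e(D)$. Put
\[ Z_1=\{w\mid |w-q|\leq2r,\ \dist(w,e(D))\leq2\delta\},\qquad Z_2=\{w\mid|w-q|\geq2r\}. \]
Define $\Theta\co Z_1\cup Z_2\to S^n$ to be $c\circ\rho$ on $Z_1$ and the base point on $Z_2$. The choice of $\delta$ makes $\Theta$ well defined and continuous, and $\Theta\circ e=c|_D$.

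For large $m$ we have $\cN_\delta(e_m(S))\subset Z_1\cup Z_2$. The maps $\Theta\circ e_m$ send $S\setminus D$ to the base point and converge uniformly to the collapse map $S\to D'/\partial D'$. So for large $m$ they have degree one mod $2$.

Let $R$ bound $|y|$ on all of the $e_m(S)$, and choose $\ep\in(0,\frac12]$ with $(3R+18)\sqrt\ep\leq\delta$. We claim that $e^W(U,e(D))\geq\ep$. Otherwise, reversing a disjoining isotopy gives $H$ supported in $W$ with $\|H\|<\ep$ and $\phi_H^1(e(D))\cap\bar U=\varnothing$. For large $m$ the set $\phi_H^1(e_m(D))$ then misses $\bar U$, and so does $\phi_H^1(e_m(S\setminus D))=e_m(S\setminus D)$. Hence $\cN_\delta(\phi_H^1(e_m(S)))\subset Z_2$. By Theorem \ref{bordism}, $\Theta\circ e_m$ is bordant to a constant map, which contradicts its having odd degree.
\end{proof}

\begin{remark}\label{gfrigid}
Suppose that $\Lambda\subset\R^{2n+1}$ is admissible, and that contactomorphisms $\psi_m$ of $\R^{2n+1}$ converge uniformly on $\Lambda$ to a smooth embedding. Lemma \ref{emb}, Corollary \ref{limit} with $e_m=\psi_m|_\Lambda$, and Proposition \ref{invol} show that this embedding is Legendrian. So Theorem \ref{flex} fails for the standard sphere, for example.
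\end{remark}

\subsection{Proof of Theorem \ref{bordism}}\label{bordproof}

We use Chekanov's persistence theorem \cite{Che} in the following form (see \cite[Section 3.1]{JT} or \cite[Proposition 3.24]{My}). Let $M$ be closed and let $S^t\subset J^1M$ be an isotopy of closed Legendrians whose initial member has a generating function $f$ that is linear at infinity. Then there is a smooth path of generating functions $F_t$ for $S^t$ that starts at $f\oplus Q$, where $Q$ is a nondegenerate quadratic form in additional fiber variables, and is independent of $t$ outside a compact set.

Call a generating function $F$ on $\R^n\times\R^k$ \emph{tame} if its second derivatives are bounded and $|F_\eta|$ is bounded away from zero outside a compact set.

\begin{lemma}\label{close}
If $S$ is admissible and $\|H\|<\ep$, then $S$ and $\phi_H^1(S)$ have tame generating functions $F$ and $G$ with a common domain such that $|F-G|\leq\ep$ everywhere.
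\end{lemma}

\begin{proof}
Reparametrizing time, we may assume that $H_t=0$ for $t$ near $0$. Choose a Legendrian isotopy $S^t$, $t\in[-1,1]$, such that $S^{-1}$ has a generating function $f$ that is linear at infinity and $S^t=\phi_H^t(S)$ for $t\geq0$. View $\R^n$ as an open subset of the $n$-sphere $M$, extend $f$ by its linear part, and let $F_t$ be given by the persistence theorem. Differentiating $j_{F_t}$ along a path of fiber-critical points and applying $\alpha$ shows that
\[ \partial_tF_t=H_t\circ j_{F_t}\quad\text{on }\{\partial_\eta F_t=0\},\qquad t\geq0. \]

Choose $\chi\co[-1,1]\times\R^n\times\R^k\to[0,1]$ with compact support, equal to $1$ near $\{\partial_\eta F_t=0\}$. By taking its support small we can arrange that $|\chi\,\partial_tF_t|\leq\max|H_t|+\ep-\|H\|$ for $t\geq0$. The vertical vector field
\[ -(1-\chi)\,\partial_tF_t\,\frac{\partial_\eta F_t}{|\partial_\eta F_t|^2} \]
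on $M\times\R^k$ is smooth and compactly supported. Let $\Phi_t$ be its flow starting at time $-1$. Then $\tilde F_t=F_t\circ\Phi_t$ generates $S^t$, and $\partial_t\tilde F_t=(\chi\,\partial_tF_t)\circ\Phi_t$. So $\tilde F_t$ agrees with $f\oplus Q$ outside a compact subset of $\R^n\times\R^k$, and is therefore tame. Integrating over $[0,1]$ gives $|\tilde F_1-\tilde F_0|\leq\ep$. Take $F=\tilde F_0$ and $G=\tilde F_1$.
\end{proof}

The rest of the argument is a finite-dimensional analogue of the cobordism proofs of energy bounds in \cite{Oh} and \cite[Section 3.1]{U}. Gradient lines of a difference of generating functions take the place of holomorphic strips, and we keep track of where they lie.

\begin{proof}[Proof of Theorem \ref{bordism}]
Write $S'=\phi_H^1(S)$, take $F$ and $G$ from Lemma \ref{close}, and put $a=\sqrt{2\ep}\leq1$. By tameness we can choose $\kappa>0$ so large that the set $\{\kappa|F_\eta|^2\leq a^2\}$ is compact and is mapped by $j_F$ into $\cN_a(S)$, and that the same holds for $G$ and $S'$.

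For $\tau\in[0,1]$ let $G^\tau=(1-\tau)F+\tau G$. On the Euclidean space with coordinates $w=(x,\eta,x',\eta',y)$ define
\[ \Delta_\tau(w)=F(x,\eta)-G^\tau(x',\eta')+y\cdot(x'-x),\qquad \ev(w)=(x,y,F(x,\eta))\in\R^{2n+1}. \]
Below, derivatives of $F$ are evaluated at $(x,\eta)$ and those of $G^\tau$ at $(x',\eta')$. Consider the system
\begin{equation}\label{ode}
\dot x=y-F_x,\quad \dot\eta=-\kappa F_\eta,\quad \dot x'=G^\tau_x-y,\quad \dot\eta'=\kappa G^\tau_\eta,\quad \dot y=x-x'.
\end{equation}
Its right-hand side is globally Lipschitz, so it has a complete flow $\Psi_\tau^s$. Along a solution, $\frac{d}{ds}\Delta_\tau=-E$, where
\[ E=|F_x-y|^2+\kappa|F_\eta|^2+|G_x^\tau-y|^2+\kappa|G_\eta^\tau|^2+|x-x'|^2. \]
Let $P(w)=(x'-x,\eta'-\eta)\in\R^{n+k}$ and $\Gamma=P^{-1}(0)\cong\R^{2n+k}$. We study the zeros of
\[ \sigma_\tau=P\circ\Psi_\tau^1\co\Gamma\to\R^{n+k}. \]

\emph{Step 1: location of the zeros.} Let $w(s)$, $0\leq s\leq1$, solve (\ref{ode}) with both endpoints on $\Gamma$. On $\Gamma$ we have $|\Delta_\tau|=\tau|F-G|\leq\ep$. Hence $|\Delta_\tau(w(s))|\leq\ep$ for all $s$, and $\int_0^1E\,ds\leq a^2$. Choose $s_0$ with $E(w(s_0))\leq a^2$. At time $s_0$ we have $j_F(x,\eta)\in\cN_a(S)$ and $|F_x-y|\leq a$, so
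\begin{equation}\label{near}
\dist(\ev(w(s_0)),S)\leq2a.
\end{equation}

By the Cauchy--Schwarz inequality the path $(x(s),y(s))$ has length at most $a$. In particular $|y(s)|\leq R+3$ throughout. Also
\[ \frac{d}{ds}F(x,\eta)=y\cdot\dot x-|F_x-y|^2-\kappa|F_\eta|^2, \]
so $F(x,\eta)$ varies by at most $(R+3)a+a^2$. Therefore
\begin{equation}\label{drift}
|\ev(w(0))-\ev(w(s_0))|\leq(R+5)a.
\end{equation}
Together with (\ref{near}), this gives $\ev(w(0))\in\cN_\delta(S)$.

Suppose now that $\tau=1$. At time $s_0$ we have $j_G(x',\eta')\in\cN_a(S')$, $|x-x'|\leq a$, $|G_x-y|\leq a$, and
\[ |F(x,\eta)-G(x',\eta')|\leq|\Delta_1|+|y|\,|x-x'|\leq(R+4)a. \]
So $\dist(\ev(w(s_0)),S')\leq(R+7)a$. By (\ref{drift}), $\dist(\ev(w(0)),S')\leq(2R+12)a<\delta$.

Finally, for any $\tau$ the point $(x,\eta)(s_0)$ lies in a fixed compact set, $y$ is bounded, and the paths $x(s)$ and $\eta(s)$ have lengths at most $a$ and $\sqrt\kappa\,a$. So the zeros of all of the $\sigma_\tau$ lie in one compact subset of $\Gamma$.

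\emph{Step 2: the case $\tau=0$.} The function $\Delta_0$ vanishes on $\Gamma$, so any solution that starts and ends on $\Gamma$ has $E\equiv0$ and is constant. Thus for every $s\in(0,1]$ the zero set of $\frac1sP\circ\Psi_0^s|_\Gamma$ is
\[ \Sigma=\{w\in\Gamma\mid F_\eta=0,\ y=F_x\}. \]
This family of maps extends smoothly to $s=0$, where it equals $2(F_x-y,\kappa F_\eta)$. The latter map vanishes transversely along $\Sigma$, and $\ev$ maps $\Sigma$ diffeomorphically to $S$.

\emph{Step 3: the bordism.} Follow the homotopy of Step 2 by the homotopy $\sigma_\tau$, and reparametrize to obtain a smooth map $[0,1]\times\Gamma\to\R^{n+k}$. Its zero set is compact. It lies in the open set of those $(t,w)$ for which $\ev(w)\in\cN_\delta(S)$ and, if $t=1$, also $\ev(w)\in\cN_\delta(S')$. Perturb the map in a compact subset of this open set, keeping it fixed on $\{0\}\times\Gamma$, so that both it and its restriction to $\{1\}\times\Gamma$ are transverse to zero. The new zero set is a compact $(n+1)$-manifold. Its boundary consists of $\{0\}\times\Sigma$ and a part in $\{1\}\times\Gamma$, and the restriction of $\ev$ to it is the required bordism.
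\end{proof}

\section{Coisotropic submanifolds}\label{coisosect}

Cases (i) and (ii) of Theorem \ref{main} will follow from a pointwise statement that assumes nothing about the image.

\begin{theorem}\label{pointwise}
Let $\psi\co Y\to Y'$ be a contact limit, $C\subset Y$ a coisotropic submanifold, and $p\in C$ a point near which $\psi|_C$ is injective. Assume that either
\begin{itemize}
\item[(a)] $T_pC\not\subset\xi_p$; or
\item[(b)] $C$ is Legendrian and $\psi$ has a thin fiber at $p$.
\end{itemize}
Then for every locally closed set $N\supset\psi(C)$, the point $\psi(p)$ is locally rigid with respect to $N$, and $N$ is involutive at $\psi(p)$.
\end{theorem}

Let $\Lambda$ be a Legendrian through $p$. By an \emph{adapted chart} we mean a contact identification of a neighborhood of $p$ with the open ball $B\subset\R^{2n+1}$ of radius $2$, such that:
\begin{itemize}
\item $p=0$ and $\Lambda\cap B=\{y=0,\,z=0\}\cap B$;
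\item $\psi|_B$ is a uniform limit of contact embeddings $\psi_m$ whose images lie in a fixed compact subset of a Darboux chart of $Y'$.
\end{itemize}
Adapted charts with arbitrarily small domain exist, by the Legendrian neighborhood theorem and rescaling by the dilations $\delta_t$.

The next lemma closes up a piece of $\Lambda$ using a nearby parallel copy, in the spirit of the doubling construction for sheaves \cite{Gu}.

\begin{lemma}\label{double}
In an adapted chart, suppose that $\psi$ is injective on $\Lambda\cap B$. Suppose also that there are positive smooth functions $u$ on the closed unit disc, of arbitrarily small $C^1$ norm, whose graphs $j^1u$ miss the fiber $\psi^{-1}(\psi(p))$. Then $\psi(p)$ is locally rigid with respect to every locally closed set containing $\psi(\Lambda\cap B)$.
\end{lemma}

\begin{proof}
Let $D$ and $A$ be the parts of $\Lambda\cap B$ where $|x|\leq\frac12$ and $\frac12\leq|x|\leq1$, respectively. The fiber is closed and misses $A$, so it misses a neighborhood $V$ of $A$. For sufficiently small $u$ as in the statement, the sphere $S_u$ of Example \ref{saucer} lies in $B$, and the closure of $S_u\setminus D$ lies in $V\cup j^1u$. This closure is thus a compact set missing the fiber. So some neighborhood of $\psi(p)$ misses $\psi_m(S_u\setminus D)$ for all large $m$.

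The Legendrians $\psi_m(S_u)$ are admissible by Lemma \ref{emb}. Corollary \ref{limit} with $e_m=\psi_m|_{S_u}$ shows that $\psi(p)$ is locally rigid with respect to $\psi(D)$, and hence with respect to any larger locally closed set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pointwise}]
By Proposition \ref{invol} it suffices to verify the hypotheses of Lemma \ref{double} for some Legendrian $\Lambda$ with $p\in\Lambda\subset C$.

(a) The codimension $k$ of $C$ is at most $n$. Put $j=n-k$, and let $\lambda$ be the restriction to $C$ of a local contact form. Near $p$ the form $\lambda$ does not vanish, and $\ker\lambda=TC\cap\xi$ is coisotropic of codimension $k$ in $\xi$. So $d\lambda$ has rank $2j$ on $\ker\lambda$; that is, $\lambda\wedge(d\lambda)^j\neq0$ and $\lambda\wedge(d\lambda)^{j+1}=0$ (compare \cite[Proposition 4.4]{U}). By Pfaff's theorem \cite[Chapter II, Theorem 3.1]{BCG} there are coordinates $(s,a,b,c)\in\R\times\R^j\times\R^j\times\R^k$ on $C$, centered at $p$, in which $\ker\lambda=\ker(ds-b\cdot da)$. The slices on which $b=0$ and $s$ is constant are Legendrian submanifolds $\Lambda_s\subset C$, and $\partial_s$ is transverse to $\xi$.

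Take an adapted chart for $\Lambda=\Lambda_0$ so small that $\psi$ is injective on $C\cap B$. For small $|s|$, the slice $\Lambda_s$ contains the graph $j^1u_s$ of a function on the closed unit disc. Here $u_s$ depends smoothly on $s$, $u_0=0$, and $\partial_su_s|_{s=0}$ vanishes nowhere because $\partial_s$ is transverse to $\xi$. So for small $s$ of the appropriate sign, $u_s$ is positive and $C^1$-small. Its graph lies in $(C\cap B)\setminus\{p\}$, and therefore misses the fiber through $p$.

(b) Take an adapted chart for $\Lambda=C$ so small that $\psi$ is injective on $\Lambda\cap B$ and the set $\Phi=\psi^{-1}(\psi(p))\cap B$ has $(n+1)$-dimensional measure zero. The smooth map $\Pi(x,y,z)=(z-y\cdot x,y)$ sends $\Phi$ to a null set in $\R\times\R^n$. So there are arbitrarily small $(s,a)\notin\Pi(\Phi)$ with $s>|a|$. The function $u(x)=s+a\cdot x$ is positive on the closed unit disc, and $j^1u\subset\Pi^{-1}(s,a)$ misses $\Phi$.
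\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i) and (ii)]
A submanifold tangent to $\xi$ has dimension at most $n$, so if $\dim C>n$ the points with $T_pC\not\subset\xi_p$ are dense in $C$. Thus in both cases Theorem \ref{pointwise} applies, with $N=\psi(C)$, at a dense set of points of $C$. Their images are dense in $\psi(C)$, and $\psi(C)$ is coisotropic at each of them. Since coisotropy is a closed condition on a $C^1$ submanifold, $\psi(C)$ is coisotropic everywhere.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rank}]
By the implicit function theorem, the fiber through $p$ lies near $p$ in a $C^1$ submanifold of dimension at most $n$, so it is thin. Since $\dim\ker d\psi_p\leq n$, the Lagrangian subspaces $L\subset\xi_p$ on which $d\psi_p$ is injective form a nonempty open subset of the Lagrangian Grassmannian. Hence they span $\xi_p$. A small Legendrian disc tangent to such an $L$ at $p$ is embedded by $\psi$ as a $C^1$ submanifold of dimension $n$. By Theorem \ref{pointwise}(b) this submanifold is coisotropic at $\psi(p)$, which forces $d\psi_p(L)\subset\xi'_{\psi(p)}$.
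\end{proof}

\begin{remark}\label{along}
In case (i) of Theorem \ref{main} no limit is needed away from $C$. Suppose only that $\psi_m\co Y\to Y'$ are contact embeddings, that $\psi\co C\to Y'$ is continuous and locally injective, and that $\psi_m(x_m)\to\psi(x)$ whenever points $x_m\in Y$ converge to a point $x\in C$. Then for every $x\in C$ and every neighborhood $O$ of $\psi(x)$, some neighborhood of $x$ in $Y$ is mapped into $O$ by all $\psi_m$ with $m$ large. By compactness this gives the three facts that the proof uses, for large $m$:
\begin{itemize}
\item the $\psi_m(B)$ lie in a compact part of a Darboux chart, if $B$ is small;
\item $\psi_m\to\psi$ uniformly on $D$;
\item the images of a fixed neighborhood of $A$, and of the graph $j^1u_s\subset C$, stay away from $\psi(p)$.
\end{itemize}
So $\psi(C)$ is again coisotropic if it is a $C^1$ submanifold.
\end{remark}

\section{Legendrian curves in dimension three}\label{threesect}

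This section proves Theorem \ref{main}(iii). Unlike the other two cases, this one cannot be local. Indeed, approximate a transverse arc $\gamma$ by Legendrian arcs, extend these to contact embeddings of thin neighborhoods of the zero section in a $1$-jet space, and precompose with strong fiberwise contractions. The resulting contact embeddings converge to $\gamma\circ\pi$, where $\pi$ is the projection to the zero section.

As in \cite{DS1}, the obstruction in the global case comes from Bennequin's inequality. The non-squeezing theorem there assumes that the approximating knots are smoothly isotopic to the limit within small neighborhoods of it. Here we must instead extract topological control from the injectivity of $\psi$ on the curve, which is the purpose of Lemma \ref{meridian}.

Let contactomorphisms $\psi_m$ converge uniformly to $\psi$. Submanifolds of dimension at least two in a contact $3$-manifold are always coisotropic, so we may assume that $\psi(C)$ is a curve. Suppose for a contradiction that it is transverse to $\xi'$ at some point.

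Choose coordinates $(w,z)$, $w=re^{i\theta}$, centered at that point, in which $\xi'$ is the kernel of $\alpha=dz+r^2d\theta$. Apply a dilation $(w,z)\mapsto(\lambda w,\lambda^2z)$ with $\lambda$ large. We may then assume that the chart contains the closed ball of radius $21$, and that $\psi$ maps some compact arc $A\subset C$ homeomorphically onto a graph
\[ \{(w(z),z)\mid|z|\leq3\},\qquad|w(z)|\leq|z|/100. \]
Let $\Gamma$ be the boundary of the planar rectangle with vertices $(w,z)=(0,\pm3),(5,\pm3)$. Let $J$ be the solid torus $\{1\leq r\leq2,\ |z|\leq1\}$, and let $c$ be its core circle.

By the deformation theorem of Edwards and Kirby \cite[Theorem 5.1]{EK}, there is $\delta\in(0,\frac1{100})$ with the following property. Any embedding into $\R^3$ of the ball of radius $20$ that moves points by less than $\delta$ agrees on $\cN_{1/10}(\Gamma)$ with a homeomorphism of $\R^3$ supported in $\cN_{1/5}(\Gamma)$. By uniform convergence we can fix $k$ such that, for all $m\geq k$, the map $h_m=\psi_m\psi_k^{-1}$ moves points of that ball by less than $\delta$, and $\psi_m|_A$ is within $\delta$ of $\psi|_A$.

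Complete $\psi_k(A)$ to a Legendrian knot $K_k$ by an arc that stays within $\frac1{10}$ of the other three sides of $\Gamma$. For $m\geq k$ put $K_m=h_m(K_k)$. These Legendrian knots have the following properties.
\begin{itemize}
\item The links $K_m\cup c$ in $S^3=\R^3\cup\{\infty\}$ are all equivalent. They are topologically equivalent by the choice of $\delta$, and hence smoothly equivalent \cite{Moi}.
\item $\tb(K_m)=\tb(K_k)$, because $h_m$ is a contact embedding of a ball containing $K_k$.
\item The part of $K_m$ in $\{r\leq2,\ |z|\leq1\}$ lies in $\psi_m(A)\subset\{r<1\}$, and $K_m$ has linking number $\pm1$ with $c$.
\end{itemize}

\begin{lemma}\label{meridian}
For all $m\geq k$, the circle $c$ is a meridian of $K_m$.
\end{lemma}

\begin{proof}
It suffices to prove this for one $m$. The exterior $M$ of $K_m\cup c$ is independent of $m$ up to diffeomorphism. It is irreducible, since the linking number is nonzero. By Haken's finiteness theorem \cite[Chapter III]{Ja} there is a number $\nu$, depending only on $M$, such that among any $\nu$ disjoint two-sided surfaces in $M$ that are incompressible, boundary-incompressible and not boundary-parallel, two are parallel.

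Choose distinct heights $z_1,\dots,z_\nu\in(-\frac12,\frac12)$. Choose disjoint closed subarcs $I_1,\dots,I_\nu$ of $A$ such that the unique point of $A$ sent by $\psi$ to height $z_i$ is interior to $I_i$. Fix $m$ so large that each disc $\{r\leq1,\ z=z_i\}$ meets $K_m$ only in the interior of $\psi_m(I_i)$. After slightly changing the $z_i$, these discs are transverse to $K_m$.

Consider all systems of disjoint discs $D_1,\dots,D_\nu$, properly embedded in $S^3\setminus\inte J$, which have the same boundaries as these flat discs, are transverse to $K_m$, and satisfy $D_i\cap K_m\subset\psi_m(I_i)$. Choose a system with the fewest intersections with $K_m$. Realize $M$ as the complement in $S^3\setminus\inte J$ of a thin open tube around $K_m$, and let $P_i=D_i\cap M$.

The union of the $P_i$ is incompressible. Indeed, the boundary of a compressing disc would enclose a subdisc of some $D_i$ that meets $K_m$, and replacing that subdisc by the compressing disc would give a system with fewer intersections. So each $P_i$ is incompressible. Each $P_i$ meets both boundary tori of $M$, so it is not boundary-parallel. In an irreducible orientable manifold bounded by tori, a connected two-sided incompressible surface is either boundary-incompressible or a boundary-parallel annulus \cite[Section 1.2]{Hat}. Hence the $P_i$ are boundary-incompressible, and two of them, say $P_i$ and $P_j$, are parallel.

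The product region between $P_i$ and $P_j$ meets the boundary of the tube in $|D_i\cap K_m|$ disjoint annuli. These lie over disjoint subarcs of $K_m$, each joining a point of $\psi_m(I_i)$ to a point of $\psi_m(I_j)$. Each such subarc contains one of the two components of $K_m\setminus\psi_m(I_i\cup I_j)$. So $|D_i\cap K_m|\leq2$. This number is odd because the linking number is $\pm1$, so it equals $1$, and $c$ is a meridian.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{main}(iii)]
Let $t\in\Z$, and choose $h\in(0,\frac12)$ with $4\pi|t|h\leq\frac12$. Let $\beta\co\R\to\R$ be smooth, equal to $0$ for $z\leq-h/2$ and to $2\pi t$ for $z\geq h/2$, with $|\beta'|\leq4\pi|t|/h$. On $\{r\leq h\}$ we have $r^2|\beta'|\leq\frac12$, and the map
\[ T(r,\theta,z)=\left(\frac{r}{\sqrt{1-r^2\beta'(z)}},\ \theta+\beta(z),\ z\right) \]
satisfies $T^*\alpha=\alpha/(1-r^2\beta')$. It is thus a contact embedding of $\{r\leq h\}$ into $\{r<1\}$, equal to the identity where $|z|\geq h/2$.

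For large $m$, the part of $K_m$ in $\{r\leq2,\ |z|\leq h\}$ lies in $\{r<h\}$. Applying $T$ to this part gives a Legendrian knot $K'$. Up to smooth isotopy, $K'$ and its contact push-off are obtained from $K_m$ and its contact push-off by $t$ full twists along a disc bounded by $c$. Since $K_m$ links $c$ once, $\tb(K')=\tb(K_k)\pm t$, with a sign that does not depend on $t$.

The twisting amounts to Dehn surgery on $c$, so its effect on the knot type depends only on the link $K_m\cup c$. By Lemma \ref{meridian} it has no effect. We have therefore found Legendrian knots in standard $\R^3$ with the same genus $g$ as $K_k$ and arbitrarily large $\tb$. This contradicts Bennequin's inequality $\tb\leq2g-1$ \cite{Ben}.
\end{proof}

\section{Instability of the Legendrian condition}\label{exsect}

We now prove Theorem \ref{flex}, so $n\geq2$. As in the flexibility constructions of Buhovsky and Opshtein \cite{BO}, the map $\psi$ will be an infinite composition of maps of summable $C^0$ size. Each map improves the approximation to $g$, and also creates the small loose charts that allow the next map to be small.

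We refer to \cite{Mur} for the definitions of loose charts and formal Legendrian isotopies. A connected Legendrian is loose if it has a loose chart. Let $Q$ be a contact manifold of dimension $2n+1$, let $P$ be either $\R^n$ or a closed connected $n$-manifold, and let $f\co P\to Q$ be a proper Legendrian embedding. We use four known facts, in which all isotopies and homotopies are compactly supported.

\begin{itemize}
\item[(H1)] If a smooth embedding $f'$ is smoothly isotopic to $f$, then there are Legendrian embeddings formally isotopic to $f$ and arbitrarily $C^0$-close to $f'$. (Lift the smooth isotopy to a formal one and apply the relative $C^0$-dense existence theorem of \cite{Mur}; see \cite[Section 3]{N2}.)
\item[(H2)] By a formal isotopy supported in any given neighborhood of a point of $f(P)$, one can change $f$ to a Legendrian embedding that has a loose chart in that neighborhood \cite[Proposition 2.1(i)]{EM}.
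\item[(H3)] If $f$ and $f''$ are loose and formally isotopic, then they are Legendrian isotopic \cite{Mur}, \cite[Proposition 2.1(ii)]{EM}. Hence $f''=\phi\circ f$ for a compactly supported contactomorphism $\phi$ of $Q$.
\item[(H4)] If $P=\R^n$ and $Q$ is simply connected, then a smooth embedding homotopic to $f$ is smoothly isotopic to $f$. (This is the relative form of Haefliger's theorem \cite{Hae}. The trace of the homotopy can be made an embedded concordance by the Whitney trick, and concordance implies isotopy in codimension at least three \cite{Hud}.)
\end{itemize}

Fix $g\co\Lambda\to Y$ as in Theorem \ref{flex} and a complete Riemannian metric on $Y$, with distance $d$. For a finite set $X\subset\Lambda$ and $r>0$, call a Legendrian embedding $f\co\Lambda\to Y$ \textbf{$(X,r)$-good} if $\max d(f,g)<r$ and, for each $x\in X$, the ball $B(g(x),r)$ contains a loose chart for $f(\Lambda)$.

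\begin{lemma}\label{step}
For every $\ep>0$ there are a nonempty finite set $X\subset\Lambda$ and $r\in(0,\ep)$ with the following property. Let $f$ be $(X,r)$-good, let $X'\subset\Lambda$ be any finite set, and let $r'>0$. Then there is a contactomorphism $\phi$, supported in $\cN_\ep(g(\Lambda))$ and moving every point by less than $\ep$, such that $\phi\circ f$ is $(X',r')$-good.
\end{lemma}

\begin{proof}
Take a fine triangulation of $\Lambda$, and slightly enlarge the handles of the associated handle decomposition. For each simplex $\sigma$ this gives a closed $n$-disc $D_\sigma\subset\Lambda$ around the barycenter $x_\sigma$. We also choose a smooth function $\chi_\sigma\co\Lambda\to[0,1]$ supported in $\inte D_\sigma$, and a thin open neighborhood $O_\sigma$ of $g(D_\sigma)$ diffeomorphic to a ball. These choices can be made so that:
\begin{itemize}
\item[(1)] the sets $\{\chi_\sigma=1\}$ cover $\Lambda$, and $\chi_\sigma(x_\sigma)=1$;
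\item[(2)] each $O_\sigma$ has diameter less than $\ep/(2n+2)$, and $O_\sigma\cap O_\tau=\varnothing$ for distinct simplices of the same dimension;
\item[(3)] $g(x_\sigma)\notin\bar O_\tau$ for $\tau\neq\sigma$.
\end{itemize}
Let $X$ be the set of barycenters. Choose $r\in(0,\ep)$, less than the injectivity radius along $g(\Lambda)$, such that:
\begin{itemize}
\item[(4)] $\cN_r(g(D_\sigma))\subset O_\sigma$, and $B(g(x_\sigma),r)\cap O_\tau=\varnothing$ for $\tau\neq\sigma$;
\item[(5)] the distance from $g(\supp\chi_\sigma)$ to $g(\Lambda\setminus\inte D_\sigma)$ exceeds $2r$.
\end{itemize}

For a Legendrian embedding $f$ with $\max d(f,g)<r$, put $Q_\sigma=O_\sigma\setminus f(\Lambda\setminus\inte D_\sigma)$. This open set is simply connected, because $f(\Lambda)$ has codimension at least three. By (4) and (5) it contains $\cN_r(g(\supp\chi_\sigma))$, and $f$ embeds $\inte D_\sigma$ properly in it. If $B(g(x_\sigma),r)$ contains a loose chart, this embedded disc is loose in $Q_\sigma$. By (H3), any loose Legendrian disc in $Q_\sigma$ that is formally isotopic to it is then obtained from it by a contactomorphism compactly supported in $Q_\sigma$.

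We call such a modification of $f$ a \emph{move at $\sigma$}. It leaves $f$ unchanged outside $D_\sigma$. By (4), it does not affect loose charts in the balls $B(g(x_\tau),r)$ with $\tau\neq\sigma$. We perform two rounds of moves, each running through the simplices in order of dimension. At each stage $f$ denotes the current embedding.

\emph{First round.} At $\sigma$, consider
\[ f_t(x)=\exp_{g(x)}\left((1-t\chi_\sigma(x))\exp_{g(x)}^{-1}f(x)\right),\qquad0\leq t\leq1. \]
On $\inte D_\sigma$ this is a compactly supported homotopy in $Q_\sigma$. By general position, a small compactly supported perturbation of $f_1$ is an embedding, and by (H4) this embedding is smoothly isotopic to $f$ in $Q_\sigma$. Apply (H1), and then (H2) near the image of $x_\sigma$. For any prescribed $\mu>0$ we obtain a move at $\sigma$ whose result $f''$ again has a loose chart in $B(g(x_\sigma),r)$ and satisfies
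\[ d(f''(x),g(x))\leq(1-\chi_\sigma(x))\,d(f(x),g(x))+\mu\qquad\text{for all }x\in\Lambda. \]
If $\mu$ is small enough, the embedding remains $(X,r)$-good throughout the round, and by (1) it satisfies $\max d(f,g)<r'$ at the end.

\emph{Second round.} Assign each $x\in X'$ to a simplex $\sigma$ with $x\in\inte D_\sigma$. Choose pairwise disjoint balls $B_x\subset Q_\sigma\cap B(g(x),r')$ around the points $f(x)$. Take them so small that modifications of $f$ inside them preserve the inequality $\max d(f,g)<\min(r,r')$. At each $\sigma$ to which some point is assigned, apply (H2) in the corresponding balls $B_x$. This is a move at $\sigma$: the new disc is loose by construction, and the old one is loose because no earlier move of this round has affected the chart in $B(g(x_\sigma),r)$. The move changes the embedding only inside these balls, so it preserves the charts already created in the other balls $B_{x'}$. At the end of the round the embedding is $(X',r')$-good.

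Let $\phi$ be the composition of all of the contactomorphisms used. By (2), those belonging to one round and one dimension have disjoint supports, and together they move points by less than $\ep/(2n+2)$. There are $2n+2$ such groups, so $\phi$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flex}]
For $m\geq1$ let $(X_m,r_m)$ be given by Lemma \ref{step} with $\ep=2^{-m}$. Since $\Lambda$ is loose, (H1)--(H3) with $P=\Lambda$ and $Q=Y$ give a compactly supported contactomorphism $\psi_1$ such that $\psi_1|_\Lambda$ is $(X_1,r_1)$-good. Inductively, Lemma \ref{step} gives $\phi_m$, moving points by less than $2^{-m}$, such that $\psi_{m+1}=\phi_m\circ\psi_m$ restricts to an $(X_{m+1},r_{m+1})$-good embedding of $\Lambda$. The $\psi_m$ have a common compact support and form a uniformly Cauchy sequence. Since $r_m\to0$, their limit $\psi_\infty$ restricts to $g$ on $\Lambda$.

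For the last assertion we collapse a neighborhood of $\Lambda$, using different scales in $y$ and $z$ as in \cite[Section 5.2]{U}. Identify a neighborhood of $\Lambda$ with $\{|y|<3,\ |z|<3\}\subset J^1\Lambda$. Let $\chi\co\R\to[0,1]$ be smooth, supported in $(-2,2)$, and equal to $1$ on $[-1,1]$. For $j\geq0$ let $c_j$ be the time-$(\log2)$ map of
\[ H_j=-z\,\chi(2^jz)\,\chi(2^{j/2}|y|). \]
By (\ref{ham}) we have $|X_{H_j}|=O(2^{-j/2})$, so the maps $\kappa_m=c_m\circ\dots\circ c_0$ converge uniformly to a map $\kappa$. On $\{|y|,|z|\leq2^{-j}\}$ the map $c_j$ halves $y$ and $z$ and fixes the base point. Hence $\kappa=\pi$ on $\{|y|,|z|\leq1\}$. The contactomorphisms $\psi_m\circ\kappa_m$ converge uniformly to $\psi=\psi_\infty\circ\kappa$, which equals $g\circ\pi$ near $\Lambda$.
\end{proof}

\end{document}
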